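\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{lem}{Lemma}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{oss}{Remark}
\numberwithin{equation}{section}
\newcommand{\bu}{\boldsymbol u}
\newcommand{\bv}{\boldsymbol v}
\newcommand{\bw}{\boldsymbol w}
\newcommand{\bz}{\boldsymbol z}
\newcommand{\bp}{\boldsymbol p}
\newcommand{\bg}{\boldsymbol g}
\newcommand{\bh}{\boldsymbol h}
\newcommand{\be}{\boldsymbol e}
\newcommand{\bj}{\boldsymbol j}
\newcommand{\bn}{\boldsymbol n}
\newcommand{\bM}{\boldsymbol M}
\newcommand{\bG}{\boldsymbol G}
\newcommand{\bxi}{\boldsymbol\xi}
\newcommand{\bs}{\boldsymbol\sigma}
\newcommand{\ou}{\overline{\bu}}
\newcommand{\ov}{\overline{\bv}}
\newcommand{\obe}{\overline{\be}}
\newcommand{\ph}{\varphi}
\newcommand{\oph}{\overline\varphi}
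\newcommand{\cK}{\mathcal K}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\cJ}{\mathcal J}
\newcommand{\Vad}{\mathcal V_{ad}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\sgn}{sign}

\begin{document}

\title{Optimal distributed control of nonlocal\\ Cahn--Hilliard--Navier--Stokes systems with degenerate mobility:\\ unmatched densities and three space dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
We study the distributed control of a binary fluid governed by the nonlocal Cahn--Hilliard--Navier--Stokes system with degenerate mobility and singular potential. Frigeri, Grasselli and Sprekels obtained first-order optimality conditions in two dimensions for matched densities. We allow arbitrary positive densities and $W^{1,1}$ kernels, in two and three dimensions. The control-to-state map is of class $C^k$ on the open set of controls whose velocity lies in a Serrin class; in two dimensions this set contains every control. On it we obtain first-order conditions, their pointwise form for solenoidal box constraints, and second-order conditions without gap. In three dimensions, differentiability can fail outside this set. Nevertheless, for matched densities, constant viscosity and the logarithmic potential, every optimal Leray--Hopf solution satisfies an optimality system, provided that the controls are unconstrained or lie in a ball or a box of almost any size. No smallness, uniqueness or regularity of the state is assumed. For variable viscosity and arbitrary convex constraints, this holds for a dense set of background forces.
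\end{abstract}

\section{Introduction}

The model of Abels, Garcke and Gr\"un \cite{AGG} describes two incompressible fluids of different densities through the volume-averaged velocity $\bu$ and the concentration difference $\ph$. For a nonlocal free energy with kernel $K$ and potential $F$, the chemical potential is $\mu=F'(\ph)-K*\ph$. Let $m$ be the mobility, $\nu$ the viscosity and $\rho(\ph)=\rho_0+\kappa\ph$ the density, and put $\lambda:=mF''$. After a redefinition of the pressure, the system reads
\begin{align}
&\rho(\ph)\bu_t+(\bM\cdot\nabla)\bu-2\dv(\nu(\ph)D\bu)+\nabla\pi=\ph\,(\nabla K*\ph)+\bv,\qquad \dv\bu=0,\label{s1}\\
&\ph_t+\dv(\ph\bu+\bj)=0,\label{s2}\\
&\bj=-\lambda(\ph)\nabla\ph+m(\ph)(\nabla K*\ph),\qquad \bM=\rho(\ph)\bu+\kappa\bj,\label{s3}
\end{align}
in $Q:=\Omega\times(0,T)$. Here $\Omega\subset\mathbb R^d$, $d\in\{2,3\}$, is a bounded smooth domain, $D$ is the symmetric gradient, and $\bj$ represents the flux $-m(\ph)\nabla\mu$. We impose
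\begin{equation}\label{s4}
\bu=\mathbf 0,\quad \bj\cdot\bn=0\quad\text{on }\partial\Omega\times(0,T),\qquad \bu(0)=\bu_0,\quad\ph(0)=\ph_0 .
\end{equation}
Matched densities correspond to $\kappa=0$. The standard physical choice is
\begin{equation}\label{phys}
m(s)=1-s^2,\qquad F(s)=(1+s)\ln(1+s)+(1-s)\ln(1-s),\qquad\lambda\equiv2 .
\end{equation}
The force $\bv$ is the control, and our subject is the following problem.

\medskip\noindent\textbf{(CP)}\quad Minimize
\begin{align*}
\cJ(y,\bv):={}&\frac{\beta_1}2\|\bu-\bu_Q\|_{L^2(Q)}^2+\frac{\beta_2}2\|\ph-\ph_Q\|_{L^2(Q)}^2
+\frac{\beta_3}2\|\bu(T)-\bu_\Omega\|_{L^2(\Omega)}^2\\
&+\frac{\beta_4}2\|\ph(T)-\ph_\Omega\|_{L^2(\Omega)}^2+\frac\gamma2\|\bv\|_{L^2(Q)}^2
\end{align*}
over $\bv\in\Vad$ and the corresponding solutions $y=[\bu,\ph]$ to \eqref{s1}--\eqref{s4}.

\medskip\noindent
The weights are nonnegative, the targets are square integrable, and $\Vad$ is a nonempty closed convex subset of $\cV:=L^2(Q)^d$.

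For matched densities, weak solutions were constructed in \cite{FGR}, and two-dimensional strong solutions in \cite{FGGS}. On this basis Frigeri, Grasselli and Sprekels \cite{FGS}, extending \cite{FRS}, proved that the control-to-state map is Fr\'echet differentiable into the energy space, and derived first-order conditions. They assume $d=2$, $\kappa=0$, $m,\lambda\in C^2$, a kernel in $W^{2,1}_{loc}$ or of admissible type, and $\ph_0\in H^2(\Omega)$ with a compatibility condition. Second-order conditions for a simpler two-dimensional nonlocal model are discussed in \cite{BDM}. For unmatched densities, weak solutions with degenerate mobility were obtained in \cite{Fr}, the two-dimensional theory for constant mobility is in \cite{GGGP}, and control of the time-discrete local model is treated in \cite{HKW}. We know of no earlier optimality conditions for \eqref{s1}--\eqref{s4} with $d=3$ or $\kappa\neq0$.

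Our results are the following.
\begin{enumerate}
\item For $d=2,3$ and any density ratio, a weak solution with velocity in a Serrin class is regular (Theorem \ref{T1}). The corresponding controls form an open set $\cO$, on which the control-to-state map is $C^k$ into the space of regular solutions (Theorem \ref{T2}). If $d=2$, then $\cO=\cV$. If $d=3$, then $\cO$ contains the ball of any given radius when $T$ is small. We need neither second derivatives of $K$ nor a compatibility condition.
\item On $\cO$ we prove first-order conditions (Theorem \ref{T4}) and characterize quadratic growth by a second-order condition (Theorem \ref{T6}). For solenoidal box constraints we find the pointwise form of the first-order condition (Theorem \ref{T5}). It contains a pressure, which cannot be omitted.
\item If $d=3$, the recent construction of forced singularities \cite{OA,LR} implies that the differentiability theorem of \cite{FGS} does not extend to all of $\cV$ (Proposition \ref{P2}). We nevertheless obtain optimality systems for Leray--Hopf minimizers, for large data and every $T$, in the cases listed in Theorem \ref{T7}.
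\end{enumerate}
The last result does not cover every three-dimensional problem. Remark \ref{open} says what remains open.

Section \ref{S2} contains the assumptions and two linear results. The state system is studied in Section \ref{S3}, the control of regular states in Section \ref{S4}, and that of Leray--Hopf states in Section \ref{S5}. The letter $C$ denotes constants that may change from line to line, and subscripts indicate additional dependences.

\section{Notation and preliminary results}\label{S2}

We write $H=L^2(\Omega)$, $V=H^1(\Omega)$, $Q_t=\Omega\times(0,t)$ and $L^sL^r=L^s(0,T;L^r(\Omega))$, also for vector fields. The norm and inner product of $H$ are $\|\cdot\|$ and $(\cdot,\cdot)$. The closures of the solenoidal test fields in $L^2$ and $H^1$ are $G_{div}$ and $V_{div}$. We denote by $P$ the Leray projector and by $S=-P\Delta$ the Stokes operator. We set $W_*^{-1,r}:=(W^{1,r'}(\Omega))'$. In scalar equations, $\langle\dv\bg,\psi\rangle:=-(\bg,\nabla\psi)$, which incorporates the no-flux condition. We call $(s,r)$ a \emph{Serrin pair} if
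\[
\frac2s+\frac dr=1,\qquad d<r<\infty .
\]
We fix an integer $k\ge1$ and assume throughout:
\begin{description}
\item[(K)] $K$ is even, $K(\cdot-x)\in W^{1,1}(\Omega)$ for a.e.\ $x\in\Omega$, and $\sup_{x\in\Omega}\int_\Omega|\nabla K(x-y)|\,dy<\infty$.
\item[(H1)] $m,\lambda\in C^k([-1,1])$, $\nu\in C^{k+1}([-1,1])$, $m(\pm1)=0$, and $\lambda,\nu>0$ on $[-1,1]$.
\item[(H2)] $\rho_0>|\kappa|$.
\item[(H3)] $\bu_0\in V_{div}$, $\ph_0\in W^{1,6}(\Omega)$ and $|\ph_0|\le1$.
\end{description}
For $k=1$ these conditions hold in the setting of \cite{FGS}, where the proof of differentiability also uses $\nu''$. We need (K) only to know that $\cK\psi:=\nabla K*\psi$ is bounded on $L^r(\Omega)$ for $1\le r\le\infty$. We extend $m,\lambda,\nu$ to $\mathbb R$ with the same smoothness, keeping $\lambda$ and $\nu$ positive.

Our state space is $\cY:=\cU\times\Phi$, where
\[
\cU:=H^1(0,T;G_{div})\cap L^2(0,T;D(S)),\qquad
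\Phi:=W^{1,6}(0,T;W_*^{-1,6})\cap L^6(0,T;W^{1,6}(\Omega)).
\]
The subspace of pairs that vanish at $t=0$ is $\cY_0$. For $\bu\in\cU$ we have $\bu\in C([0,T];V_{div})\cap L^{10}(Q)$ and $\nabla\bu\in L^{10/3}(Q)$. Also $\Phi\subset C([0,T];W^{2/3,6}(\Omega))$, and $2/3>d/6$. By the Aubin--Lions--Simon lemma, bounded subsets of $\cY$ are therefore relatively compact for the norm $N_T$, where
\begin{equation}\label{N}
N_t([\bu,\ph]):=\|\bu\|_{L^6(Q_t)}+\|\nabla\bu\|_{L^3(Q_t)}+\|\ph\|_{C(\overline Q_t)} .
\end{equation}
With $\bj,\bM$ as in \eqref{s3}, put
\begin{align*}
E_1(y)&:=\rho(\ph)\bu_t+(\bM\cdot\nabla)\bu-\nu(\ph)\Delta\bu-2\nu'(\ph)D\bu\,\nabla\ph-\ph\,\cK\ph,\\
E_2(y)&:=\ph_t+\dv(\ph\bu+\bj),\qquad\qquad E(y):=[PE_1(y),E_2(y)].
\end{align*}
Superposition with a $C^k$ function is a $C^k$ map on $C(\overline Q)$, and $L^6(Q)\cdot L^3(Q)\subset L^2(Q)$. Hence
\[
E\in C^k(\cY;\mathcal Z),\qquad \mathcal Z:=L^2(0,T;G_{div})\times L^6(0,T;W^{-1,6}_*).
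\]
Apart from factors controlled by $N_T$, each term of $E$ contains at most one of $\bu_t,\Delta\bu,\ph_t,\nabla\ph$, and is linear in it. Thus $E$ is weakly sequentially continuous. If $k\ge2$, the same holds for $z\mapsto E''(y)[z,z]$.

\begin{defn}
Let $\bv\in\cV$. A \emph{regular solution} is a pair $y\in\cY$ with $E(y)=[P\bv,0]$ and $y(0)=[\bu_0,\ph_0]$. A \emph{weak solution} is a pair
\[
\bu\in L^\infty(0,T;G_{div})\cap L^2(0,T;V_{div}),\qquad \ph\in H^1(0,T;V')\cap L^2(0,T;V),\qquad|\ph|\le1,
\]
such that $\ph(0)=\ph_0$, \eqref{s2} holds in $V'$, and
\begin{equation}\label{weak}
\int_Q\big(2\nu(\ph)D\bu:D\bz-\bu\cdot(\rho(\ph)\bz_t+(\bM\cdot\nabla)\bz)\big)=(\rho(\ph_0)\bu_0,\bz(0))+\int_Q(\ph\,\cK\ph+\bv)\cdot\bz
\end{equation}
for all $\bz\in C^1([0,T];D(S))$ with $\bz(T)=\mathbf0$.
\end{defn}

Equation \eqref{s2} implies the mass balance
\begin{equation}\label{mass}
\rho(\ph)_t+\dv\bM=0\quad\text{in }V'.
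\end{equation}
Every regular solution is weak. Indeed, test \eqref{s2} by $\pm w$, where $w=(\pm\ph-1)_+$. Since $|m(\ph)|\le Cw$ on $\{w>0\}$, Gronwall's lemma gives $|\ph|\le1$. Testing \eqref{s1} by $\bz$ and \eqref{mass} by $\bu\cdot\bz$ then gives \eqref{weak}. Testing by $\bu$ and $|\bu|^2/2$ instead, after mollification in time, gives
\begin{equation}\label{energy}
\frac12\frac d{dt}\int_\Omega\rho(\ph)|\bu|^2+2\int_\Omega\nu(\ph)|D\bu|^2=(\ph\,\cK\ph+\bv,\bu).
\end{equation}

We recall maximal regularity for the conormal problem. See \cite{HR} for time-independent coefficients and \cite{PS} for the passage to coefficients that are continuous in time.

\begin{lem}\label{L1}
Let $a\in C(\overline Q)$ be positive, $2\le s,r<\infty$, and $g\in L^s(0,T;W_*^{-1,r})$. The variational solution to $\psi_t-\dv(a\nabla\psi)=g$, $\psi(0)=0$, satisfies
\[
\|\psi\|_{W^{1,s}(0,T;W_*^{-1,r})\cap L^s(0,T;W^{1,r}(\Omega))}\le C\|g\|_{L^s(0,T;W_*^{-1,r})}.
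\]
\end{lem}

Since inversion of operators is continuous, $C$ is uniform on compact sets of positive functions $a\in C(\overline Q)$. Extending $g$ by zero shows that the same $C$ works on shorter intervals.

We also need a Stokes estimate with critical drift. The pressure is handled by a device from \cite{GMT}.

\begin{lem}\label{L2}
Let $\varrho\in L^\infty(Q)$ and $a\in C(\overline Q)$ take values in $[c,1/c]$, where $0<c<1$. Let $\mathcal B$ be a measurable field of linear maps $\mathbb R^{d\times d}\to\mathbb R^d$ with $|\mathcal B|\le b_1+b_2$, where $b_i\in L^{s_i}L^{r_i}$ for Serrin pairs $(s_i,r_i)$. For $\bg\in\cV$ and $\bw_0\in V_{div}$, the problem
\[
P(\varrho\bw_t-a\Delta\bw+\mathcal B\nabla\bw)=P\bg,\qquad\bw(0)=\bw_0,
\]
has a unique solution in $\cU$, and $\|\bw\|_{\cU}+\sup_t\|\nabla\bw(t)\|\le C(\|\bg\|_\cV+\|\nabla\bw_0\|)$. The constant depends only on $\Omega$, $c$, the modulus of continuity of $a$, the exponents and norms of the $b_i$, and an upper bound for $T$.
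\end{lem}

\begin{proof}
By the method of continuity, starting from $(\varrho,a,\mathcal B)=(1,1,0)$, it suffices to prove the estimate. Write $-\Delta\bw=S\bw+\nabla\pi$ with $\int_\Omega\pi=0$. The map $\bw\mapsto\pi$ is bounded from $D(S)$ into $V$, hence compact into $H$. Therefore
\begin{equation}\label{press}
\|\pi\|\le\epsilon\|S\bw\|+C_\epsilon\|\nabla\bw\|\qquad\text{for all }\epsilon>0.
\end{equation}
Given $\delta>0$, mollify $a$ to obtain $\tilde a\in C^1(\overline Q;[c,1/c])$ with $|a-\tilde a|\le\delta$. Then $P(\varrho\bw_t-\tilde a\Delta\bw)=P\tilde\bg$, where $\tilde\bg=\bg+(a-\tilde a)\Delta\bw-\mathcal B\nabla\bw$. Test by $\bw_t$ and by $S\bw$, and use $(\tilde a\nabla\pi,S\bw)=-(\pi\nabla\tilde a,S\bw)$. This gives
\begin{gather*}
\frac d{dt}\int_\Omega\tilde a|\nabla\bw|^2+c\|\bw_t\|^2\le C\|\tilde\bg\|^2+C_\delta\|\nabla\bw\|^2,\\
c\|S\bw\|\le\|\tilde\bg\|+c^{-1}\|\bw_t\|+C_\delta\|\pi\|.
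\end{gather*}
Using \eqref{press} with $\epsilon$ small in terms of $\delta$, we obtain
\[
\frac d{dt}\int_\Omega\tilde a|\nabla\bw|^2+c'\big(\|\bw_t\|^2+\|S\bw\|^2\big)\le C\|\tilde\bg\|^2+C_\delta\|\nabla\bw\|^2,
\]
where $c'>0$ and $C$ do not depend on $\delta$. For small $\delta$, the contribution of $(a-\tilde a)\Delta\bw$ is absorbed. By the Gagliardo--Nirenberg and Young inequalities,
\begin{equation}\label{GN}
\|b_i\nabla\bw\|^2\le\epsilon\|S\bw\|^2+C_\epsilon\|b_i\|_{L^{r_i}(\Omega)}^{s_i}\|\nabla\bw\|^2 .
\end{equation}
Gronwall's lemma completes the proof.
\end{proof}

\section{Regularity and uniqueness for the state system}\label{S3}

As in \cite{FGGS}, we begin with the H\"older continuity of $\ph$.

\begin{lem}\label{L3}
Let $[\bu,\ph]$ be a weak solution with $\bu\in L^sL^r$ for a Serrin pair. Then $\|\ph\|_{C^\alpha(\overline Q)}\le C$. The constants $\alpha\in(0,1)$ and $C$ are uniform when $\|\bu\|_{L^sL^r}$, $\|\ph_0\|_{W^{1,6}(\Omega)}$ and $T$ are bounded above.
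\end{lem}

\begin{proof}
Set $\ph=\ph_0$ and $\bu=\mathbf0$ for $-1<t<0$. On $(-1,T)$ we then have
\[
\ph_t+\dv(\ph\bu-\lambda(\ph)\nabla\ph+\bg)=0,
\]
where $\bg=m(\ph)\cK\ph$ for $t>0$ and $\bg=\lambda(\ph_0)\nabla\ph_0$ for $t<0$. Thus $\bg$ is bounded in $L^6$.

Fix $[t_0,t_1]\subset[-1,T]$, a level $l$, and a Lipschitz function $0\le\zeta\le1$ on $\overline\Omega\times[t_0,t_1]$, which need not vanish on $\partial\Omega$. Put $w=(\pm\ph-l)_+$ and, on this cylinder,
\[
|\psi|_*^2:=\sup_t\|\psi(t)\|^2+\iint|\nabla\psi|^2,\qquad
R:=\iint w^2(|\nabla\zeta|^2+|\zeta_t|)+|\{w\zeta>0\}|^{2/3}.
\]
We test by $\pm w\zeta^2$. Let $1/\tilde s=1/2-1/s$ and $1/\tilde r=1/2-1/r$. Since $2/\tilde s+d/\tilde r=d/2$, we have $\|\psi\|_{L^{\tilde s}L^{\tilde r}}\le C|\psi|_*$. As $\bu$ is solenoidal, the convective term is bounded by
\[
\Big|\iint w^2\zeta\,\bu\cdot\nabla\zeta\Big|\le C\|\bu\|_{L^sL^r}|w\zeta|_*R^{1/2}\le\epsilon|w\zeta|_*^2+C_\epsilon R .
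\]
Also $\iint_{\{w\zeta>0\}}|\bg|^2\le CR$. Hence, for $t_0\le t\le t_1$,
\[
\|w\zeta(t)\|^2+c\int_{t_0}^t\|\nabla(w\zeta)\|^2\le\|w\zeta(t_0)\|^2+\epsilon|w\zeta|_*^2+C_\epsilon R.
\]
Taking the supremum gives the first inequality below. Inserting it on the right, with $\epsilon$ small, gives the second:
\begin{equation}\label{DG}
|w\zeta|_*^2\le C\big(\|w\zeta(t_0)\|^2+R\big),\qquad
\sup_t\|w\zeta(t)\|^2\le\tfrac{17}{16}\|w\zeta(t_0)\|^2+CR .
\end{equation}

Since $2/3>d/(d+2)$, these are the inequalities of the De Giorgi class $\mathfrak B_2$ of \cite[Ch.~II, \S7]{LSU}, with $17/16$ in place of $1$. That factor is used only to propagate the measure of level sets in time \cite[Ch.~II, Lemma 7.1]{LSU}. There, a level set occupying at most half of a ball is raised by $3/4$ of the remaining height, and one needs $\frac12(\frac43)^2<1$. Here we have $\frac{17}{16}\cdot\frac12(\frac43)^2=\frac{17}{18}<1$, which serves equally. The interior H\"older estimate \cite[Ch.~II, Theorem 7.1]{LSU} therefore holds for $0\le t\le T$.

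Near a boundary point, write $\Omega=\{x_d>h(x')\}$. The map $x\mapsto(x',x_d-h(x'))$ preserves measure and changes gradients by bounded factors. Reflect the transformed function evenly. Applying \eqref{DG} on each half and adding, we find that the extension satisfies \eqref{DG} across the boundary. The interior estimate applies again.
\end{proof}

The next lemma gives uniqueness for both the state system and its linearization.

\begin{lem}\label{L4}
Let $\ph\in C(\overline Q)$ with $|\ph|\le1$, and let $z=[\bxi,\eta]\in\cY_0$ satisfy
\[
P(\rho(\ph)\bxi_t-\nu(\ph)\Delta\bxi)=P\bg_1,\qquad\eta_t-\dv(\lambda(\ph)\nabla\eta)=\dv\bg_2 .
\]
If $\|\bg_1\|_{L^2(Q_t)}\le C(N_t(z)+\|\nabla\eta\|_{L^6(Q_t)})$ and $\|\bg_2\|_{L^6(Q_t)}\le CN_t(z)$ for all $t$, then $z=0$.
\end{lem}

\begin{proof}
Let $\|z\|_t$ be the norm of $\cY$ over $(0,t)$. Lemmas \ref{L1} and \ref{L2}, applied in this order, give $\|z\|_t\le CN_t(z)$ with $C$ independent of $t$. Suppose that $z=0$ on $[0,t_0]$, where $0\le t_0<T$. For $t>t_0$, extend $z|_{(0,t)}$ by even reflection at $t$ and then by zero. This at most doubles its norm. By the compactness stated at \eqref{N}, on the unit ball of $\cY$ the functions $\eta$ are equicontinuous, and $|\bxi|^6$ and $|\nabla\bxi|^3$ are equi-integrable. Hence $N_t(z)\le\omega(t-t_0)\|z\|_t$ with $\omega(0+)=0$. So $z$ vanishes beyond $t_0$, and therefore on $[0,T]$.
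\end{proof}

\begin{thm}\label{T1}
There is at most one regular solution. Every weak solution with $\bu\in L^sL^r$ for a Serrin pair is regular, and
\begin{equation}\label{apriori}
\|y\|_\cY+\sup_t\|\nabla\bu(t)\|\le\mathbb Q\big(\|\bu\|_{L^sL^r}+\|\bv\|_\cV+\|\nabla\bu_0\|+\|\ph_0\|_{W^{1,6}(\Omega)}+T\big)
\end{equation}
with a nondecreasing function $\mathbb Q$. If $d=2$, every weak solution is regular.
\end{thm}

\begin{proof}
\emph{Step 1. Uniqueness.} The difference $z=y_1-y_2$ of two regular solutions satisfies the equations of Lemma \ref{L4} with $\ph=\ph_1$ and
\begin{align*}
\bg_1&=-\kappa\eta\,\partial_t\bu_2+[\nu(\ph)]\Delta\bu_2+\big[2\nu'(\ph)D\bu\,\nabla\ph-(\bM\cdot\nabla)\bu+\ph\,\cK\ph\big],\\
\bg_2&=[\lambda(\ph)]\nabla\ph_2-\big[\ph\bu+m(\ph)\cK\ph\big].
\end{align*}
Here brackets denote the value at $y_1$ minus the value at $y_2$. The required bounds follow from H\"older's inequality.

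\emph{Step 2. The flux.} Let $y$ be a weak solution with $\bu\in L^sL^r$. By Lemma \ref{L3}, $a=\lambda(\ph)$ lies in a fixed compact subset of $C(\overline Q)$. The function $\psi=\ph-\ph_0$ solves
\begin{equation}\label{psi}
\psi_t-\dv(a\nabla\psi)=-\dv(\ph\bu)+\dv(a\nabla\ph_0-m(\ph)\cK\ph).
\end{equation}
Apply Lemma \ref{L1} to the two sources separately. This bounds $\nabla\ph$, and hence $\bM$ and $\nabla\nu(\ph)$, in $L^sL^r+L^6(Q)$. The space $L^6(Q)$ embeds into the Serrin space $L^{12/(6-d)}L^6$.

\emph{Step 3. The velocity.} Keep $\ph$ and $\bM$ fixed. Lemma \ref{L2} provides $\bw\in\cU$ with $\bw(0)=\bu_0$ and
\[
P\big(\rho(\ph)\bw_t+(\bM\cdot\nabla)\bw-2\dv(\nu(\ph)D\bw)\big)=P(\ph\,\cK\ph+\bv).
\]
Testing \eqref{mass} by $\bw\cdot\bz\in H^1(Q)$ shows that $\bw$ satisfies the same linear identity \eqref{weak} as $\bu$. Thus
\[
\int_Q(\bu-\bw)\cdot A\bz=0,\qquad A\bz:=P\big(-\rho(\ph)\bz_t-(\bM\cdot\nabla)\bz-2\dv(\nu(\ph)D\bz)\big).
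\]
By \eqref{GN}, $A$ is bounded from $\cU$ into $\cV$. So the identity extends to all $\bz\in\cU$ with $\bz(T)=\mathbf0$. Lemma \ref{L2}, with time reversed, gives such a $\bz$ with $A\bz=\bu-\bw$. Hence $\bu=\bw\in\cU$.

Now $\bu\in L^6(Q)$, and \eqref{psi} gives $\ph\in\Phi$. The bounds used along the way yield \eqref{apriori}. If $d=2$, then $\bu\in L^4(Q)$ for every weak solution, and $(4,4)$ is a Serrin pair.
\end{proof}

\section{Optimal control}\label{S4}

Let $\cO$ be the set of $\bv\in\cV$ that admit a regular solution. Denote this solution by $\cS(\bv)$, and put $f(\bv):=\cJ(\cS(\bv),\bv)$. By Theorem \ref{T1}, $\bv\in\cO$ if and only if some associated weak solution has its velocity in a Serrin class.

\medskip\noindent\textbf{The linearized system.}
Let $y=[\bu,\ph]$ be a regular solution, and evaluate all coefficients at $\ph$. Then $E'(y)=L=[PL_1,L_2]$, where
\begin{align}
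\bj'\eta&:=-\lambda\nabla\eta-\lambda'\eta\nabla\ph+m'\eta\,\cK\ph+m\,\cK\eta,\nonumber\\
L_1(\bxi,\eta)&:=\rho\bxi_t+(\bM\cdot\nabla)\bxi+\rho(\bxi\cdot\nabla)\bu-2\dv(\nu D\bxi+\nu'\eta D\bu)\nonumber\\
&\qquad+\kappa\eta\bu_t+\kappa\big((\eta\bu+\bj'\eta)\cdot\nabla\big)\bu-\eta\,\cK\ph-\ph\,\cK\eta,\label{lin}\\
L_2(\bxi,\eta)&:=\eta_t+\dv(\eta\bu+\ph\bxi+\bj'\eta).\nonumber
\end{align}

\begin{prop}\label{P1}
The operator $L:\cY_0\to\mathcal Z$ is an isomorphism.
\end{prop}

\begin{proof}
The triangular operator
\[
L^0(\bxi,\eta):=\big[P(\rho\bxi_t-\nu\Delta\bxi)+PL_1(\mathbf0,\eta),\ \eta_t-\dv(\lambda\nabla\eta)\big]
\]
is an isomorphism by Lemmas \ref{L1} and \ref{L2}. We have $\bM,\bu,\nabla\ph\in L^6(Q)$ and $\nabla\bu\in L^3(Q)$, so $\|(L-L^0)z\|_{\mathcal Z}\le CN_T(z)$. Thus $L-L^0$ is compact, and $L$ is Fredholm of index zero. The same estimates on $Q_t$ show that Lemma \ref{L4} applies to every element of its kernel.
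\end{proof}

\noindent\textbf{Differentiability of the control-to-state operator.}

\begin{thm}\label{T2}
The set $\cO$ is open, $\cS\in C^k(\cO;\cY)$, and $\cS'(\bv)\bh=L^{-1}[P\bh,0]$. If $d=2$, then $\cO=\cV$. If $d=3$, then for each $R>0$ there is $T_R>0$ such that $T\le T_R$ and $\|\bv\|_\cV\le R$ imply $\bv\in\cO$ and $\|\bu\|_{L^4L^6}\le1$.
\end{thm}

\begin{proof}
Put $\hat y(t)=[e^{-tS}\bu_0,\ph_0]$, so that $\hat y\in\cY$. By Proposition \ref{P1}, the implicit function theorem applies to the equation
\[
E(z+\theta\hat y)=[P\bv,0],\qquad z\in\cY_0,
\]
at each solution with $\theta\in[0,1]$. So $z$ is locally a $C^k$ function of $(\theta,\bv)$. For $\theta=1$, together with uniqueness, this proves the first assertion.

Let $d=2$. Let $\Theta$ be the set of $\theta\in[0,1]$ for which the data $\theta\bu_0,\theta\ph_0,\theta\bv$ admit a regular solution. It contains $0$ and is relatively open. By \eqref{energy}, the velocities are bounded in $L^4(Q)$, so by \eqref{apriori} the solutions are bounded in $\cY$. Since $E$ is weakly sequentially continuous, $\Theta$ is closed. Hence $1\in\Theta$.

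If $d=3$, add the condition $\|\bu\|_{L^4L^6}\le1$ to the definition of $\Theta$. The set is closed as before. For $T\le1$ and $\theta\in\Theta$, \eqref{apriori} gives
\[
\|\bu\|_{L^4L^6}\le CT^{1/4}\sup_t\|\nabla\bu(t)\|\le C_RT^{1/4}.
\]
If $C_RT^{1/4}<1$, then $\Theta$ is also open.
\end{proof}

In three dimensions the restriction to $\cO$ cannot be dropped. To see this we use the following recent result \cite[Theorem 1.1]{OA}; see also \cite[Corollary 1.3]{LR}. For every constant viscosity, some force in $C_c^\infty(\mathbb R^3\times(0,\infty))$ drives a smooth Navier--Stokes flow on $\mathbb R^3\times[0,1)$ that starts from rest, is supported in a fixed compact set, has bounded energy, and becomes unbounded as $t\uparrow1$. It is used only in the next proposition.

\begin{prop}\label{P2}
Let $d=3$, $\rho\equiv1$, $\bu_0=\mathbf0$ and $\ph_0=0$. There is a smooth solenoidal control $\bv\in\partial\cO$ at which no extension of $\cS$ is Fr\'echet differentiable, even as a map into $L^2(Q)^4$.
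\end{prop}

\begin{proof}
Take the above flow with viscosity $\nu(0)$. Rescale and translate it, and extend it by zero to earlier times. We obtain a flow $\bu$ supported in $\Omega$ that blows up at time $T$. Let $\bv$ be the Leray projection of its force. For $\tau>0$, the delayed control $\bv_\tau=\bv(\cdot-\tau)$ belongs to $\cO$. Moreover, $\cS(\bv_\tau)=[\bu(\cdot-\tau),0]$ and $\|\bv_\tau-\bv\|_\cV\le C\tau$.

Differentiability at $\bv$ would give $\|\bu(\cdot-\tau)-\bu\|_{L^2(Q)}\le C\tau$, and so $\bu_t\in L^2(Q)$. The energy equation yields $\nu(0)\|\nabla\bu\|^2\le(\|\bu_t\|+\|\bv\|)\|\bu\|$, whence $\bu\in L^4L^6$. By the classical Serrin criterion (see \cite{Ga}), $\bu$ would be bounded, a contradiction. Theorem \ref{T2} now also shows that $\bv\notin\cO$.
\end{proof}

\noindent\textbf{Existence of an optimal control.}

\begin{thm}\label{T3}
Suppose that $\gamma>0$ or that $\Vad$ is bounded. Then $f$ attains its minimum on $\Vad\cap\cO$ if and only if it has a minimizing sequence whose velocities are bounded in a Serrin space. This is always so if $d=2$. It is so for $d=3$ if $\|\bv\|_\cV\le R$ on $\Vad$ and $T\le T_R$.
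\end{thm}

\begin{proof}
Necessity is clear. Given such a sequence, \eqref{apriori} allows us to assume that $\bv_n\rightharpoonup\ov\in\Vad$ in $\cV$ and $\cS(\bv_n)\rightharpoonup\overline y$ in $\cY$. Then $E(\overline y)=[P\ov,0]$, and $\ov$ is optimal by lower semicontinuity. The last two claims follow from \eqref{energy} and Theorem \ref{T2}.
\end{proof}

For the Navier--Stokes equations, Casas and Chrysafinos \cite{CC} enforce such a bound by placing a Serrin norm in the cost functional.

\medskip\noindent\textbf{The adjoint system and first-order necessary optimality conditions.}
Let $\cJ_y$ be the derivative of $\cJ$ with respect to the state at $y=[\bu,\ph]$. We understand the adjoint system as the identity
\begin{equation}\label{adj}
\int_0^T\big(\langle L_1(\bxi,\eta),\bp\rangle+\langle L_2(\bxi,\eta),q\rangle\big)\,dt=\cJ_y(\bxi,\eta).
\end{equation}
Put $((\nabla\bu)^T\bp)_i=\partial_i\bu\cdot\bp$ and $\bz=\nabla q-\kappa(\nabla\bu)^T\bp$. Then \eqref{adj} is the weak form of
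\begin{align*}
&-\rho\bp_t-(\bM\cdot\nabla)\bp+\rho(\nabla\bu)^T\bp-2\dv(\nu D\bp)+q\nabla\ph+\nabla\tilde\pi=\beta_1(\bu-\bu_Q),\qquad\dv\bp=0,\\
&-q_t-\lambda\dv\bz-(\bu+m'\cK\ph)\cdot\bz-\cK^*(m\bz+\ph\bp)\\
&\hspace{4cm}+(\kappa\bu_t-\cK\ph)\cdot\bp+2\nu'D\bu:D\bp=\beta_2(\ph-\ph_Q).
\end{align*}
The boundary conditions are $\bp=\mathbf0$ and $\partial_{\bn}q=0$. The final conditions are $P(\rho\bp)(T)=\beta_3P(\bu(T)-\bu_\Omega)$ and $q(T)=\beta_4(\ph(T)-\ph_\Omega)$. For $\rho\equiv1$ this is the adjoint system of \cite{FGS}, with the transposed convolutions read as the adjoint $\cK^*$ of $\cK$.

\begin{thm}\label{T4}
For each $\ov\in\cO$ there is exactly one pair
\[
[\bp,q]\in L^2(0,T;G_{div})\times L^{6/5}(0,T;W^{1,6/5}(\Omega))
\]
that satisfies \eqref{adj} at $\cS(\ov)$ for all $[\bxi,\eta]\in\cY_0$. We have $f'(\ov)=\bp+\gamma\ov$. If $\ov$ is a local minimizer of $f$ on $\Vad\cap\cO$, then
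\begin{equation}\label{VI}
\int_Q(\bp+\gamma\ov)\cdot(\bv-\ov)\ge0\qquad\text{for all }\bv\in\Vad .
\end{equation}
\end{thm}

\begin{proof}
The space in the statement is $\mathcal Z'$, so the first claim follows from Proposition \ref{P1} by transposition. Inserting $[\bxi,\eta]=\cS'(\ov)\bh$ in \eqref{adj} gives $\cJ_y(\cS'(\ov)\bh)=\int_Q\bp\cdot\bh$. Since $\cO$ is open and $\Vad$ is convex, \eqref{VI} follows.
\end{proof}

By Theorem \ref{T1}, this applies to any minimizer of \textbf{(CP)} among weak solutions whose velocity lies in a Serrin class. For $d=2$ that is no restriction.

\medskip\noindent\textbf{The pointwise form of the optimality condition.}
Consider the constraint set of \cite{FGS},
\begin{equation}\label{box}
\Vad=\{\bv\in L^2(0,T;G_{div}):\ \bv_a\le\bv\le\bv_b\},
\end{equation}
with componentwise inequalities. We do not ask that $\bv_a,\bv_b$ take values in $G_{div}$. The components of such fields have mean zero, so that $\bv_a\le\bv_b$ would force $\bv_a=\bv_b$. Let $\pr$ be the pointwise projection onto the box $[\bv_a,\bv_b]$.

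\begin{thm}\label{T5}
Let $\Vad$ be given by \eqref{box} with $\bv_a,\bv_b\in L^\infty(0,T;C(\overline\Omega)^d)$. Assume that $\bv_a+\delta\le\bv_*\le\bv_b-\delta$ for some $\bv_*\in\Vad$ and $\delta>0$. Let $\ov\in\Vad$ and $\bp\in\cV$ satisfy \eqref{VI}. Then for a.e.\ $t$ there is $\Pi(t)\in BV(\Omega)$ such that, a.e.\ in $\Omega$,
\begin{equation}\label{pw}
(\gamma\ov+\bp+\nabla\Pi)\cdot(\bw-\ov)\ge0\qquad\text{for all }\bw\in[\bv_a,\bv_b].
\end{equation}
Here $\nabla\Pi$ is the absolutely continuous part of the gradient. If $\gamma>0$, then $\ov=\pr\big(-(\bp+\nabla\Pi)/\gamma\big)$.
\end{thm}

\begin{proof}
Put $\bg=\bp+\gamma\ov$, and let $\bv_n$ minimize
\[
(\bg,\bv-\ov)_\cV+\tfrac12\|\bv-\ov\|_\cV^2+\tfrac n2\|\bv-\pr\bv\|_\cV^2
\]
over $L^2(0,T;G_{div})$. The minimum is nonpositive. So $(\bv_n)$ is bounded and its weak limit points lie in $\Vad$. Then \eqref{VI} gives $\bv_n\to\ov$ in $\cV$. Along a subsequence, $\bv_n(t)\to\ov(t)$ in $G_{div}$ for a.e.\ $t$. Fix such a $t$, at which the Euler--Lagrange equations also hold:
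\[
\bg+\bv_n-\ov+\bs_n+\nabla\Pi_n=\mathbf0,\qquad\bs_n:=n(\bv_n-\pr\bv_n),\qquad\Pi_n\in V,\quad\int_\Omega\Pi_n=0.
\]
We have $\bs_n\cdot(\bv_n-\bw)\ge0$ pointwise for every $\bw$ in the box. The choice $\bw=\bv_*+\delta\sgn\bs_n$ gives
\[
\delta\|\bs_n\|_{L^1(\Omega)}\le(\bs_n,\bv_n-\bv_*)=-(\bg+\bv_n-\ov,\bv_n-\bv_*)\le C.
\]
So a subsequence of $(\Pi_n)$ converges in $L^1(\Omega)$ and weakly$^*$ in $BV(\Omega)$ to some $\Pi$. In the same way, $(\bs_n,\bv_n-\ov)\to0$.

Let $\bw(x)$ be one of the $2^d$ vertices of the box, which are continuous in $x$. Let $\zeta\in C_c^1(\Omega;[0,1])$. Since $\ov+\zeta(\bw-\ov)$ lies in the box, we get $\liminf(\bg+\nabla\Pi_n,\zeta(\bw-\ov))\ge0$. Writing $\mathrm D\Pi$ for the gradient measure, we conclude that
\[
\int_\Omega\zeta\,\bg\cdot(\bw-\ov)+\int_\Omega\zeta\bw\cdot d\mathrm D\Pi+\int_\Omega\Pi\,\ov\cdot\nabla\zeta\ge0 .
\]
For a bounded solenoidal field $\ov$, the distribution $\zeta\mapsto-\int_\Omega\Pi\,\ov\cdot\nabla\zeta$ is a measure whose absolutely continuous part has density $\ov\cdot\nabla\Pi$ \cite{An}. Taking absolutely continuous parts proves \eqref{pw} at the vertices, and hence on the whole box.
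\end{proof}

\begin{oss}
The formula $\ov=\pr(-\bp/\gamma)$ in \cite[Remark 1]{FGS} fails for nontrivial bounds. Let $d=2$, $0\in\Omega$, $\rho\equiv1$, $\bu_0=\mathbf0$, $\ph_0=0$, $\beta_1=\gamma=1$ and $\beta_2=\beta_3=\beta_4=0$. Take a solenoidal $\bw\in C_c^\infty(\Omega)^2$ equal to $(x_1,-x_2)$ near $0$. Put $\bp_0=(T-t)\bw$ and $\bu_Q=\partial_t\bp_0-\nu(0)S\bp_0$. Then \eqref{adj} with $\eta=0$ shows that $f'(\mathbf0)=\bp_0$. For the bounds $\pm\epsilon$, the optimal controls $\ov_\epsilon$ tend to $\mathbf0$ as $\epsilon\downarrow0$, so their adjoint states tend to $\bp_0$. The formula without $\Pi$ would give $\ov_\epsilon/\epsilon\to(-\sgn x_1,\sgn x_2)$ near $x=0$. This limit is not solenoidal.
\end{oss}

\noindent\textbf{Second-order optimality conditions.}
Let $\Vad$ be general again. Let $\ov\in\Vad\cap\cO$ satisfy \eqref{VI}, and put $\bg=\bp+\gamma\ov$. We use a variant of the curvature functional of Christof and Wachsmuth \cite{CW}:
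\[
\mathcal Q(\bh):=\inf\liminf_{n\to\infty}\Big(\frac2{\tau_n}(\bg,\bh_n)_\cV+\gamma\|\bh_n-\bh\|_\cV^2\Big)\in[0,\infty].
\]
The infimum is over all $\tau_n\downarrow0$ and $\bh_n\rightharpoonup\bh$ with $\ov+\tau_n\bh_n\in\Vad$.

\begin{thm}\label{T6}
Let $k\ge2$ and $\gamma>0$. If, for some $\delta\ge0$,
\begin{equation}\label{growth}
f(\bv)\ge f(\ov)+\tfrac\delta2\|\bv-\ov\|_\cV^2\qquad\text{for all $\bv\in\Vad$ near $\ov$},
\end{equation}
then $f''(\ov)[\bh,\bh]+\mathcal Q(\bh)\ge\delta\|\bh\|_\cV^2$ for all $\bh\in\cV$. Conversely, if $f''(\ov)[\bh,\bh]+\mathcal Q(\bh)>0$ for all $\bh\ne\mathbf0$, then \eqref{growth} holds with some $\delta>0$.
\end{thm}

\begin{proof}
Differentiate $E(\cS(\bv))=[P\bv,0]$ twice and use \eqref{adj}. With $z=\cS'(\ov)\bh$, this gives
\[
f''(\ov)[\bh,\bh]=\gamma\|\bh\|_\cV^2+\cJ_{yy}[z,z]-\big\langle E''(\cS(\ov))[z,z],[\bp,q]\big\rangle .
\]
The last two terms are weakly sequentially continuous in $\bh$, by the compactness properties of Section \ref{S2}. For sequences as in the definition of $\mathcal Q$, Taylor's formula therefore yields
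\[
\frac2{\tau_n^2}\big(f(\ov+\tau_n\bh_n)-f(\ov)\big)=f''(\ov)[\bh,\bh]+\frac2{\tau_n}(\bg,\bh_n)_\cV+\gamma\|\bh_n-\bh\|_\cV^2+o(1).
\]
This proves the first claim. If \eqref{growth} fails for every $\delta>0$, there are such sequences with $\|\bh_n\|_\cV=1$ for which the left-hand side has nonpositive upper limit. The positivity assumption forces $\bh=\mathbf0$. But then the right-hand side is at least $\gamma+o(1)$, a contradiction.
\end{proof}

For a box without divergence constraint, $\mathcal Q$ is zero on the usual critical cone and infinite outside it: take $\bh_n=(\pr(\ov+\tau_n\bh)-\ov)/\tau_n$. Theorem \ref{T6} then has the classical form. We do not compute $\mathcal Q$ for \eqref{box}.

\section{Optimal control of Leray--Hopf solutions}\label{S5}

In this section $d=3$, $\rho\equiv1$, and $m,F$ are given by \eqref{phys}. We assume that $\gamma>0$ or that $\Vad$ is bounded. We allow a fixed background force $\be\in L^2(0,T;V_{div}')$ to be added to $\bv$ in \eqref{weak}. Put
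\[
\bG:=2\dv(\nu(\ph)D\bu)+\ph\,\cK\ph+\bv+\be,\qquad
\mathcal D(t):=\tfrac12\|\bu(t)\|^2-\int_0^t\langle\bG,\bu\rangle .
\]
A weak solution, with $\bu$ weakly continuous in time, is a \emph{Leray--Hopf solution} if $\mathcal D(t)\le\mathcal D(t_0)$ for all $t\ge t_0$, for $t_0=0$ and for almost every $t_0>0$. Such solutions exist for every force, by the usual Galerkin construction (cf.\ \cite{FGR}). We now pose \textbf{(CP)} over all Leray--Hopf solutions and denote its value by $W(\be)$.

Suppose that $\bv_n\rightharpoonup\bv$ in $\cV$ and $\be_n\to\be$ strongly. By the energy bounds and the Aubin--Lions lemma, any associated Leray--Hopf solutions have a subsequence that converges strongly in $L^2(Q)$, weakly in $L^2(0,T;H^1)$, and weakly in $L^2(\Omega)$ at each time. The limit is a Leray--Hopf solution for $\bv+\be$, and $\cJ$ is lower semicontinuous along the subsequence. Hence $W(\be)$ is attained, and $W$ is lower semicontinuous.

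For an optimal state $[\ou,\oph]$, let $\mathcal R$ be the relatively open set of times in $(0,T]$ near which $\ou$ is bounded in $W^{1,\infty}(\Omega)$. If $\nu$ is constant and $\ov+\be$ is bounded, then $\ou$ solves the Navier--Stokes equations with a bounded force. In that case $\mathcal R$ has full measure, by Leray's structure theorem and the $L^p$ theory of the Stokes system (see \cite{Ga,So}).

A \emph{test pair} is an element $[\bxi,\eta]\in\cY_0$ of class $C^2(\overline Q)$. The operators \eqref{lin} are evaluated at $[\ou,\oph]$, and the second term of \eqref{adj} is read as
\[
\int_Q\big((\eta_t+\ou\cdot\nabla\eta)\,q-(\oph\bxi+\bj'\eta)\cdot\nabla q\big).
\]

\begin{thm}\label{T7}
In each of the following cases, every minimizer $([\ou,\oph],\ov)$ has an adjoint pair $[\bp,q]$ with $q\in L^{3/2}(Q)$, $\nabla q\in L^{6/5}(Q)$, and the stated properties.
\begin{enumerate}
\item[(a)] Let $\nu$ be constant and $\be=\mathbf0$. Let $\Vad=\cV$, or let $\Vad=\{\|\bv\|_\cV\le R\}$ with $R>0$ outside a null set. Then $\bp\in L^2(0,T;G_{div})$, \eqref{adj} holds for all test pairs, and \eqref{VI} holds.
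\item[(b)] Let $\nu$ be constant, $\be=\mathbf0$, and $\bv_a\le\bv_b$ in $L^\infty(Q)^3$. Let $\Vad=\{\bv\in\cV:\bv_a-R\le\bv\le\bv_b+R\}$ with $R>0$ outside a null set. Then $\bp\in L^{6/5}_{loc}(\mathcal R;L^{6/5}(\Omega)^3)$ is solenoidal, and \eqref{adj} holds for all test pairs with compact time support in $\mathcal R$. Moreover, $(\bp+\gamma\ov)\cdot(\bv-\ov)\ge0$ a.e.\ in $Q$ for every $\bv\in\Vad$.
\item[(c)] Let $\nu$ and $\Vad$ be arbitrary, and let $\be$ belong to a suitable dense subset of $L^2(0,T;V'_{div})$. Then $\bp\in L^2(0,T;V_{div})$, \eqref{adj} holds for all test pairs, and \eqref{VI} holds.
\end{enumerate}
\end{thm}

Case (a) also covers solenoidal controls, since $\bv$ and $P\bv$ generate the same states. In case (c), Theorem \ref{T5} is available for the constraints \eqref{box}.

We cannot differentiate the state with respect to the control. Instead we vary the velocity and read off the force, following the approach of Fursikov \cite{Fu} and Lions \cite{Li} to singular systems. The constraints are handled through Clarke's notion of calmness \cite{Cl}. Since \eqref{s2} contains no control, it has to be solved along the variation. For this we need an estimate that does not involve the velocity. Let $\mathcal W$ be the space of $\psi\in L^\infty(Q)\cap H^1(0,T;V')\cap L^2(0,T;V)$ with $\psi(0)=0$.

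\begin{lem}\label{L5}
Let $\bu\in L^2(0,T;V_{div})$, and let $\mathcal A\psi=\psi\boldsymbol a+b\,\cK\psi$ with $|\boldsymbol a|+|b|\le C_0$ in $Q$. For $g_0\in L^3(Q)$ and $\bg\in L^6(Q)^3$, the equation
\[
\psi_t+\dv(\psi\bu-2\nabla\psi+\mathcal A\psi)=g_0-\dv\bg
\]
has a unique solution in $\mathcal W$. It satisfies $\|\psi\|_{L^\infty(Q)}\le C(\|g_0\|_{L^3(Q)}+\|\bg\|_{L^6(Q)})$, where $C$ depends only on $\Omega,T,K,C_0$.
\end{lem}

\begin{proof}
First let $\mathcal A=0$. Fix $t$ and $l\ge0$, and put
\[
N=\|g_0\|_{L^3(Q_t)}+\|\bg\|_{L^6(Q_t)},\qquad w=(\pm\psi-l)_+,\qquad A_l=\{w>0\}\cap Q_t .
\]
If $\psi$ or $\bu$ is bounded, we may test by $\pm w$, and the convective term vanishes. The parabolic Sobolev inequality gives
\[
\|w\|_{L^{10/3}(Q_t)}^2\le CN^2|A_l|^{2/3}+CN\|w\|_{L^{10/3}(Q_t)}|A_l|^{11/30}.
\]
Hence $(l'-l)|A_{l'}|^{3/10}\le CN|A_l|^{1/3}$ for $l'>l$. Since $1/3>3/10$, Stampacchia's iteration yields $\|\psi\|_{L^\infty(Q_t)}\le CN$. This proves the estimate and uniqueness. Existence follows by approximating $\bu$ in $L^2(0,T;G_{div})$ by bounded fields.

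In general, $\|\mathcal A\psi\|^6_{L^6(Q_t)}\le C\int_0^t\|\psi\|^6_{L^\infty(Q_\tau)}\,d\tau$. The claims follow by Picard iteration and Gronwall's lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T7}]
Let $X$ be $\cV$ in case (a), $L^\infty(Q)^3$ in case (b), and $L^2(0,T;V_{div}')$ in case (c). Denote the background force by $\obe$.

\emph{Step 1. Calmness.} We claim that, for some $\Lambda>0$,
\begin{equation}\label{calm}
W(\obe+\be)\ge W(\obe)-\Lambda\|\be\|_X\qquad\text{for all small }\be\in X.
\end{equation}
In case (c), take any $\be_0\in X$ and $\Lambda>0$. Since $W\ge0$ is lower semicontinuous, Ekeland's principle \cite{Ek} gives $\obe$ with \eqref{calm} and $\|\obe-\be_0\|_X\le W(\be_0)/\Lambda$. These points form the dense set.

In cases (a) and (b), let $w(R)$ be the optimal value for the parameter $R$ and zero background force. It is nonincreasing, hence differentiable outside a null set. Let $(y,\bv)$ attain $W(\be)$, where $\|\be\|_X\le1$. The pair $(y,\bv+\be)$ is admissible for the parameter $R+\|\be\|_X$ and zero background force. Thus
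\[
W(\be)\ge w(R+\|\be\|_X)-C\|\be\|_X ,
\]
and \eqref{calm} holds whenever $w'(R)$ exists. If $\Vad=\cV$, the same argument applies with constant $w$. Indeed, we may assume $W(\be)\le W(\mathbf0)$, and this bounds $\bv$.

\emph{Step 2. Variation of the concentration.} Let $\mathcal T$ be the space of $\bxi\in\cU\cap L^\infty(0,T;W^{1,\infty}(\Omega)^3)$ with $\bxi(0)=\mathbf0$. In case (b) we also require compact time support in $\mathcal R$. For $\bxi\in\mathcal T$ and $0<\tau\le1$, put $\bu_\tau=\ou+\tau\bxi$. Let $\ph_\tau$ be a weak solution of \eqref{s2} with velocity $\bu_\tau$, initial value $\ph_0$, and $|\ph_\tau|\le1$. It exists for bounded velocities \cite{FGR}, and in general by approximation, because its $L^2(0,T;V)$ bound does not involve the velocity.

The quotient $\eta_\tau=(\ph_\tau-\oph)/\tau\in\mathcal W$ solves the equation of Lemma \ref{L5} with velocity $\ou$ and
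\[
\mathcal A_\tau\psi=-(\ph_\tau+\oph)\psi\,\cK\ph_\tau+m(\oph)\cK\psi,\qquad g_0=0,\qquad\bg=\ph_\tau\bxi .
\]
So $\|\eta_\tau\|_{L^\infty(Q)}\le C$. Let $\overline{\mathcal A}$ be the same operator with $\oph$ in place of $\ph_\tau$, so that $\bj'\eta=-2\nabla\eta+\overline{\mathcal A}\eta$. Let $\eta^{\bxi}\in\mathcal W$ solve $L_2(\bxi,\eta^{\bxi})=0$. The difference $\eta_\tau-\eta^{\bxi}$ solves the equation with $\overline{\mathcal A}$ and $\bg=\tau\eta_\tau\bxi+(\mathcal A_\tau-\overline{\mathcal A})\eta_\tau$. Hence
\begin{equation}\label{unif}
\|\eta_\tau-\eta^{\bxi}\|_{L^\infty(Q)}\le C\tau .
\end{equation}

\emph{Step 3. Variation of the force.} Put $\bw=\tau\bxi$, and let $\overline\bG$ and $\overline{\mathcal D}$ belong to the minimizer. The field $\bu_\tau$ solves $\partial_t\bu_\tau+(\bu_\tau\cdot\nabla)\bu_\tau=\bG_\tau$ in $V_{div}'$, where
\[
\bG_\tau:=\overline\bG+\bw_t+(\ou\cdot\nabla)\bw+(\bw\cdot\nabla)\bu_\tau .
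\]
So $y_\tau=[\bu_\tau,\ph_\tau]$ is a weak solution with total force $\bG_\tau-2\dv(\nu(\ph_\tau)D\bu_\tau)-\ph_\tau\cK\ph_\tau$. By the antisymmetry of the convective form,
\[
\mathcal D_\tau(t)-\overline{\mathcal D}(t)=(\ou(t),\bw(t))-\int_0^t\big((\ou,\bw_t+(\ou\cdot\nabla)\bw)+\langle\overline\bG,\bw\rangle\big).
\]
The right-hand side vanishes, by the equation for $\ou$ tested by $\bw$. Thus $y_\tau$ is a Leray--Hopf solution. By \eqref{unif}, its total force is
\begin{equation}\label{force}
\ov+\obe+\tau L_1(\bxi,\eta^{\bxi})+\boldsymbol r_\tau,\qquad\|\boldsymbol r_\tau\|_X\le C\tau^2 .
\end{equation}
Indeed, the convective and capillary remainders are $O(\tau^2)$ in $L^\infty(Q)$. The viscous remainder is $O(\tau^2)$ in $L^2(0,T;V_{div}')$, and it vanishes if $\nu$ is constant.

\emph{Step 4. The multiplier $\bp$.} Let $\mathcal C$ be the convex set of triples $(\bxi,\bh,\be)\in\mathcal T\times(\Vad-\ov)\times X$ with
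\[
\bh+\be=L_1(\bxi,\eta^{\bxi})\quad\text{in }L^2(0,T;V_{div}').
\]
For such a triple, \eqref{force} gives $\cJ(y_\tau,\ov+\tau\bh)\ge W(\obe+\tau\be+\boldsymbol r_\tau)$. Using \eqref{calm} and \eqref{unif}, and letting $\tau\downarrow0$, we obtain
\[
\cJ_y(\bxi,\eta^{\bxi})+\gamma(\ov,\bh)_\cV+\Lambda\|\be\|_X\ge0 .
\]
Therefore the function
\[
\Psi(\be'):=\inf_{\mathcal C}\big(\cJ_y(\bxi,\eta^{\bxi})+\gamma(\ov,\bh)_\cV+\Lambda\|\be+\be'\|_X\big)
\]
is convex and Lipschitz on $X$, with $\Psi(\mathbf0)=0$. Let $-\bp\in X'$ be a subgradient at $\mathbf0$. Taking $\be'=-\be$ gives
\[
\cJ_y(\bxi,\eta^{\bxi})+\gamma(\ov,\bh)_\cV\ge\langle\bp,\be\rangle\qquad\text{on }\mathcal C.
\]
We apply this to the triples $(\mathbf0,\bh,-\bh)$ and $\pm(\bxi,\mathbf0,\be)$, and find
\begin{align}
\langle\bp,\bh\rangle+\gamma(\ov,\bh)_\cV&\ge0&&\text{for }\bh\in\Vad-\ov,\label{m1}\\
\langle\bp,\be\rangle&=\cJ_y(\bxi,\eta^{\bxi})&&\text{for }(\bxi,\mathbf0,\be)\in\mathcal C.\label{m2}
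\end{align}
In cases (a) and (b), \eqref{m2} with $\bxi=\mathbf0$ shows that $\bp$ annihilates the gradients in $X$. In cases (a) and (c), $\bp$ thus has the stated regularity, and \eqref{m1} is \eqref{VI}.

\emph{Step 5. The multiplier $q$.} On $\mathcal W$ define
\[
\ell(\psi):=\cJ_y(\mathbf0,\psi)-\langle\bp,L_1(\mathbf0,\psi)\rangle .
\]
In all three cases $|\ell(\psi)|\le C\|\psi\|_{L^\infty(Q)}$. By Lemma \ref{L5} and the Riesz theorem, there are $q\in L^{3/2}(Q)$ and $\bz\in L^{6/5}(Q)^3$ such that
\[
\ell(\psi)=\int_Q(qg_0+\bz\cdot\bg)\qquad\text{whenever }L_2(\mathbf0,\psi)=g_0-\dv\bg .
\]
Choosing $\bg\in C_c^\infty(Q)^3$ and $g_0=\dv\bg$ shows that $\bz=\nabla q$. Now let $[\bxi,\eta]$ be a test pair with $\bxi\in\mathcal T$. The function $\psi=\eta-\eta^{\bxi}$ corresponds to
\[
g_0=\eta_t+\ou\cdot\nabla\eta\in L^{10/3}(Q),\qquad\bg=-\oph\bxi-\bj'\eta\in L^\infty(Q)^3 .
\]
Add the resulting identity to \eqref{m2} with $\be=L_1(\bxi,\eta^{\bxi})\in X$. This gives \eqref{adj} and completes cases (a) and (c).

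\emph{Step 6. Integrability of $\bp$ in case (b).} So far $\bp$ is only a functional on $L^\infty(Q)^3$. Let $I\subset\mathcal R$ be a compact interval. Let $\chi(t)$ be smooth, compactly supported in $\mathcal R$, and equal to $1$ on $I$. Given a bounded $\bg$ supported in $\Omega\times I$, solve $\bw_t+\nu S\bw=P\bg$, $\bw(0)=\mathbf0$. The $W^{2,1}_6$ estimate for the Stokes system \cite{So} and the parabolic embedding, valid since $6>5$, give
\[
\|\bw\|_{L^\infty(0,T;W^{1,\infty}(\Omega))}\le C\|\bg\|_{L^6(Q)}.
\]
Put $\bxi=\chi\bw$. Then $(\bxi,\mathbf0,\bg+\be')\in\mathcal C$, where
\[
\be'=\chi'\bw+(\ou\cdot\nabla)\bxi+(\bxi\cdot\nabla)\ou-\eta^{\bxi}\cK\oph-\oph\,\cK\eta^{\bxi} .
\]
By Lemma \ref{L5} and the definition of $\mathcal R$, $\|\be'\|_{L^\infty(Q)}\le C_I\|\bg\|_{L^6(Q)}$. Now \eqref{m2} yields $|\langle\bp,\bg\rangle|\le C_I\|\bg\|_{L^6(Q)}$. So on $\Omega\times I$ the functional $\bp$ is an $L^{6/5}$ function. For test pairs supported in $\mathcal R$, Step 5 gives \eqref{adj} with this function. Localizing \eqref{m1} gives the pointwise inequality on $\Omega\times\mathcal R$, which has full measure in $Q$.
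\end{proof}

\begin{oss}\label{open}
If the optimal velocity lies in a Serrin class, Theorem \ref{T4} needs none of the restrictions of Theorem \ref{T7}. For singular optimal states, we do not know whether exceptional values of $R$ occur, or whether the adjoint system in (b) holds across the singular times. We also do not know whether $\be=\mathbf0$ is always allowed in (c). Singular states with $\kappa\ne0$ or nonconstant $\lambda$ are not treated.
\end{oss}

\begin{thebibliography}{99}\small

\bibitem{AGG} H. Abels, H. Garcke, G. Gr\"un, \emph{Thermodynamically consistent, frame indifferent diffuse interface models for incompressible two-phase flows with different densities}, Math. Models Methods Appl. Sci. \textbf{22} (2012), 1150013.

\bibitem{An} G. Anzellotti, \emph{Pairings between measures and bounded functions and compensated compactness}, Ann. Mat. Pura Appl. \textbf{135} (1983), 293--318.

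\bibitem{BDM} T. Biswas, S. Dharmatti, M.\,T. Mohan, \emph{Pontryagin's maximum principle and second order optimality condition for optimal control problems for the nonlocal Cahn--Hilliard--Navier--Stokes systems in two dimensions}, arXiv:1802.08413.

\bibitem{CC} E. Casas, K. Chrysafinos, \emph{Analysis of the velocity tracking control problem for the 3D evolutionary Navier--Stokes equations}, SIAM J. Control Optim. \textbf{54} (2016), 99--128.

\bibitem{CW} C. Christof, G. Wachsmuth, \emph{No-gap second-order conditions via a directional curvature functional}, SIAM J. Optim. \textbf{28} (2018), 2097--2130.

\bibitem{Cl} F.\,H. Clarke, Optimization and Nonsmooth Analysis, Wiley, New York, 1983.

\bibitem{Ek} I. Ekeland, \emph{On the variational principle}, J. Math. Anal. Appl. \textbf{47} (1974), 324--353.

\bibitem{Fr} S. Frigeri, \emph{On a nonlocal Cahn--Hilliard/Navier--Stokes system with degenerate mobility and singular potential for incompressible fluids with different densities}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{38} (2021), 647--687.

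\bibitem{FGGS} S. Frigeri, C.\,G. Gal, M. Grasselli, J. Sprekels, \emph{Two-dimensional nonlocal Cahn--Hilliard--Navier--Stokes systems with variable viscosity, degenerate mobility and singular potential}, Nonlinearity \textbf{32} (2019), 678--727.

\bibitem{FGR} S. Frigeri, M. Grasselli, E. Rocca, \emph{A diffuse interface model for two-phase incompressible flows with nonlocal interactions and nonconstant mobility}, Nonlinearity \textbf{28} (2015), 1257--1293.

\bibitem{FGS} S. Frigeri, M. Grasselli, J. Sprekels, \emph{Optimal distributed control of two-dimensional nonlocal Cahn--Hilliard--Navier--Stokes systems with degenerate mobility and singular potential}, arXiv:1801.02502.

\bibitem{FRS} S. Frigeri, E. Rocca, J. Sprekels, \emph{Optimal distributed control of a nonlocal Cahn--Hilliard/Navier--Stokes system in two dimensions}, SIAM J. Control Optim. \textbf{54} (2016), 221--250.

\bibitem{Fu} A.\,V. Fursikov, Optimal Control of Distributed Systems. Theory and Applications, AMS, Providence, 2000.

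\bibitem{GGGP} C.\,G. Gal, A. Giorgini, M. Grasselli, A. Poiatti, \emph{Global well-posedness and convergence to equilibrium for the Abels--Garcke--Gr\"un model with nonlocal free energy}, J. Math. Pures Appl. \textbf{178} (2023), 46--109.

\bibitem{Ga} G.\,P. Galdi, \emph{An introduction to the Navier--Stokes initial-boundary value problem}, in: Fundamental Directions in Mathematical Fluid Mechanics, Birkh\"auser, Basel, 2000, 1--70.

\bibitem{GMT} A. Giorgini, A. Miranville, R. Temam, \emph{Uniqueness and regularity for the Navier--Stokes--Cahn--Hilliard system}, SIAM J. Math. Anal. \textbf{51} (2019), 2535--2574.

\bibitem{HR} R. Haller-Dintelmann, J. Rehberg, \emph{Maximal parabolic regularity for divergence operators including mixed boundary conditions}, J. Differential Equations \textbf{247} (2009), 1354--1396.

\bibitem{HKW} M. Hinterm\"uller, T. Keil, D. Wegner, \emph{Optimal control of a semidiscrete Cahn--Hilliard--Navier--Stokes system with nonmatched fluid densities}, SIAM J. Control Optim. \textbf{55} (2017), 1954--1989.

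\bibitem{LSU} O.\,A. Lady\v zenskaja, V.\,A. Solonnikov, N.\,N. Ural'ceva, Linear and Quasilinear Equations of Parabolic Type, AMS, Providence, 1968.

\bibitem{LR} Z. Lei, X. Ren, \emph{A simplified proof of finite-time blowup of Navier--Stokes with smooth forcing}, arXiv:2611.41379.

\bibitem{Li} J.-L. Lions, Control of Distributed Singular Systems, Gauthier-Villars, Paris, 1985.

\bibitem{OA} OpenAI, \emph{Finite time blowup for Navier--Stokes}, preprint, September 2026.

\bibitem{PS} J. Pr\"uss, R. Schnaubelt, \emph{Solvability and maximal regularity of parabolic evolution equations with coefficients continuous in time}, J. Math. Anal. Appl. \textbf{256} (2001), 405--430.

\bibitem{So} V.\,A. Solonnikov, \emph{Estimates for solutions of nonstationary Navier--Stokes equations}, J. Soviet Math. \textbf{8} (1977), 467--529.

\end{thebibliography}
\end{document}
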